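\documentclass[12pt,a4paper]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Local nilpotency and highest weight modules]
{Local nilpotency and highest weight modules over arbitrary
Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Kac-Moody algebras whose simple highest weight
modules can be recognized by the locally nilpotent action of positive
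root vectors. Among simple weight modules, this is possible exactly in
finite and affine type. For every indefinite generalized Cartan matrix,
symmetrizable or not, we construct simple weight modules without
singular vectors on which each element of the positive part acts
locally nilpotently. Among all simple modules, it is possible exactly
in finite type, and the affine exceptions have critical level. Among
simple modules with finite dimensional weight spaces, it is always
possible.
\end{abstract}
\maketitle

\noindent
{\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B67

\section{Introduction}\label{s1}

To recognize a highest weight module from the definition, one has to
find a vector killed by all positive root vectors at once. A test which
examines these operators one at a time is much easier to apply.
Mazorchuk and Zhao \cite{MZ1} proposed local nilpotency as such a test,
and studied it for finite dimensional semi-simple Lie algebras, affine
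Kac-Moody algebras, and the Virasoro and Heisenberg-Virasoro algebras.
In this paper we find its exact range of validity among all Kac-Moody
algebras.

Let $A$ be an indecomposable generalized Cartan matrix, which need not
be symmetrizable, and let $\fg=\fg(A)=\fn_-\oplus\fh\oplus\fn_+$ be the
complex Kac-Moody algebra defined in \cite{Ka}. A vector $v$ of a
$\fg$-module is {\em singular} if $v\neq0$ and $\fn_+v=0$. We call a
$\fg$-module {\em root-nil} if each root vector of $\fn_+$ acts on it
locally nilpotently. Highest weight modules are root-nil. Our main
result is the following.

\begin{theorem}\label{thm1}
The following conditions are equivalent:
\begin{enumerate}[$($a$)$]
\item\label{t1a} The matrix $A$ is of finite or affine type.
\item\label{t1b} Every nonzero root-nil $\fg$-module has a singular
vector.
\item\label{t1c} Every simple root-nil weight $\fg$-module is a highest
weight module.
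\end{enumerate}
More precisely, let $A$ be of indefinite type. Then, for every
$\mu\in\fh^*$ outside a countable union of algebraic hypersurfaces,
there is a simple weight $\fg$-module $V$ with $V_\mu\neq0$ which has no
singular vectors and on which every element of $\fn_+$ acts locally
nilpotently.
\end{theorem}

In finite and affine type it is enough to test finitely many root
vectors, and we can also say what happens for non-weight modules. Let
$e_1,\dots,e_r$ be the Chevalley generators of $\fn_+$.

\begin{theorem}\label{thm2}
Let $A$ be of finite or affine type and let $V\neq 0$ be a $\fg$-module
on which $e_1,\dots,e_r$ act locally nilpotently. In the affine case,
assume the same for one nonzero root vector of one positive imaginary
root.
\begin{enumerate}[$($i$)$]
\item\label{t2a} The module $V$ has a singular vector.
\item\label{t2b} If $V$ is simple and, in the affine case, its level is
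not critical, then $V$ is a highest weight module.
\item\label{t2c} Every affine Kac-Moody algebra has a simple root-nil
module of critical level which is not a weight module.
\end{enumerate}
\end{theorem}

Thus, if the word ``weight'' is dropped from the hypothesis of
Theorem~\ref{thm1}\eqref{t1c}, then the resulting statement holds
precisely in finite type. On the other hand, finiteness of weight
multiplicities makes the test valid in all types.

\begin{theorem}\label{thm3}
For any $A$, every nonzero root-nil weight $\fg$-module with finite
dimensional weight spaces has a singular vector. In particular, if such
a module is simple, then it is a highest weight module.
\end{theorem}

The implication \eqref{t1a}$\Rightarrow$\eqref{t1b} of
Theorem~\ref{thm1} is contained in \cite[Theorem~1(i)]{MZ1}. Later work
replaced local nilpotency by local finiteness, see \cite{MZ2} for the
Virasoro algebra and \cite{GZ} for untwisted affine algebras. In
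\cite{MNTZ}, smoothness of a simple module is deduced from a condition
on a single root vector, for untwisted affine algebras among others. All
these papers deal with Lie algebras of polynomial growth, and we know of
no earlier result of this kind in indefinite type. Our main contribution
is the indefinite case of Theorems~\ref{thm1} and~\ref{thm3}.

Parts \eqref{t2a} and \eqref{t2b} of Theorem~\ref{thm2} are refinements
of \cite{MZ1,MNTZ}. Part \eqref{t2c} is a correction: the affine case of
\cite[Theorem~1(ii)]{MZ1} is stated for all levels, but the critical
level has to be excluded. A similar phenomenon for Whittaker modules
over $A_1^{(1)}$ was found in \cite{ALZ}.

Theorem~\ref{thm2} is proved in Section~\ref{s2}. Section~\ref{s3}
supplies a positivity property of root vectors, which replaces the
invariant form when $A$ is not symmetrizable. The proof of
Theorem~\ref{thm1}, in Section~\ref{s4}, combines a count of relations
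with truncated extremal projectors. Theorem~\ref{thm3} is proved in
Section~\ref{s5}, and Section~\ref{s6} discusses sharpness of the
hypotheses.

\section{Proof of Theorem~\ref{thm2}}\label{s2}

\subsection{Notation}\label{s2.1}

We write $e_i,f_i,h_i$ for the Chevalley generators and simple coroots,
and $\alpha_i$ for the simple roots, so that $\alpha_j(h_i)=a_{ij}$. Let
$Q$ be the root lattice, $Q_+=\sum_i\ZZ_{\geq0}\alpha_i$, and let
$\hgt:Q\to\ZZ$ be the height. Fix $\rho\in\fh^*$ with $\rho(h_i)=1$ for
all $i$. On $\fg$, $U(\fg)$ and their subalgebras, Greek subscripts
refer to weights and integer subscripts refer to the grading by height.
In particular, $\fg_0=\fh$. We will use Dixmier's version of Schur's
lemma: all endomorphisms of a simple $\fg$-module are scalars (see
\cite[Lemma~3]{MZ1}).

For a $\fg$-module $V$, put
\[
\Gamma(V)=\{v\in V: U(\fn_+)_n\,v=0\text{ for all }n\gg0\}.
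\]
The space $U(\fn_+)_n$ is spanned by words of length $n$ in the $e_i$.
Hence $U(\fn_+)_n\,y\subset U(\fg)U(\fn_+)_{n-1}$ if $n\geq1$ and $y$ is
$e_i$, $f_i$ or an element of $\fh$. So $\Gamma(V)$ is a submodule.
It is root-nil, and it is nonzero exactly when $V$ has a singular
vector. If $e_iv\in\Gamma(V)$ for all $i$, then $v\in\Gamma(V)$.
Therefore $V/\Gamma(V)$ has no singular vectors.

\subsection{Existence of singular vectors}\label{s2.2}

We first find a vector $0\neq v\in V$ which is killed by a graded ideal
of $\fn_+$ of finite codimension. In finite type, any $v\neq 0$ and the
zero ideal will do.

In affine type we use the loop realization
\cite[Theorems~7.4 and~8.3]{Ka}. It gives a simple finite dimensional
Lie algebra $\mathfrak{s}=\bigoplus_{\bar\jmath}\mathfrak{s}_{\bar\jmath}$,
graded by a cyclic group of order at most $3$, such that
$\bigoplus_{j\geq n}\mathfrak{s}_{\bar\jmath}\otimes t^j$ is an ideal of
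$\fn_+$ of finite codimension for each $n\geq1$. The given imaginary root
vector is $x=a\otimes t^k$, where $k>0$ and
$0\neq a\in\mathfrak{s}_{\bar k}$ is semi-simple.

The subspace $\fm=[a,\mathfrak{s}]$ is graded and $\ad a$ is bijective
on it. Since $\mathfrak{s}$ is the sum of $\fm$ and the centralizer of
$a$, and this centralizer normalizes $\fm$, the space $\fm+[\fm,\fm]$ is
a nonzero ideal of $\mathfrak{s}$. Hence it equals $\mathfrak{s}$. Choose
$v\neq0$ with $xv=0$. For $y$ in the finite dimensional space
$\bigoplus_{j=1}^k\fm_{\bar\jmath}\otimes t^j$ and all $n\gg0$, we have
\[
\big((\ad x)^ny\big)\,v=x^ny\,v=0 .
\]
So $\fm_{\bar\jmath}\otimes t^j$ kills $v$ for all $j\gg0$. Taking
brackets, the same follows for $\mathfrak{s}_{\bar\jmath}\otimes t^j$, as
required.

In both cases, $S=U(\fn_+)v$ is a module over a finite dimensional
nilpotent quotient $\overline{\fn}$ of $\fn_+$. We finish with a standard
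argument (compare \cite{Fe} and \cite[Chapter~3]{Ka}). Let
$\mathfrak{a}\subset\overline{\fn}$ be the linear span of all elements
which act locally nilpotently on $S$. For $c\in\CC$ and
$y\in\overline{\fn}$, the element $\exp(c\ad e_i)(y)$ acts on $S$ as
$\exp(ce_i)\,y\exp(-ce_i)$. So $\mathfrak{a}$ is stable under all
$\exp(c\ad e_i)$, and hence under $\ad e_i$. As $\mathfrak{a}$ contains
all $e_i$, we get $\mathfrak{a}=\overline{\fn}$.

Applying the PBW theorem to a basis of $\overline{\fn}$ consisting of
locally nilpotent elements, we see that $\dim S<\infty$. By Lie's
theorem, $\overline{\fn}$ has a common eigenvector in $S$. Its eigenvalue
for each $e_i$ is zero, so it is singular. This proves
Theorem~\ref{thm2}\eqref{t2a}. The hypotheses pass to $V/\Gamma(V)$, so
we even obtain
\begin{equation}\label{eqGamma}
V=\Gamma(V).
\end{equation}

\subsection{The action of the Cartan subalgebra}\label{s2.3}

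Now let $V$ be simple. As in \cite{MZ1}, we consider annihilators in
$U(\fh)=\CC[\fh^*]$. For $w\in V$, let $Z(w)\subset\fh^*$ be the zero set
of the annihilator of $w$. Choose a singular vector $v$ whose annihilator
is maximal among those of singular vectors. All nonzero vectors of
$U(\fh)v$ are singular, so this annihilator is prime and $Z=Z(v)$ is
irreducible.

We have $Z(w+w')\subset Z(w)\cup Z(w')$, and $Z(xw)\subset Z(w)+\alpha$
if $x\in\fg$ has weight $\alpha$. Hence the vectors $w$ with
$\dim Z(w)<\dim Z$ form a submodule (here $\dim\varnothing=-\infty$).
This submodule does not contain $v$, so it is zero.

Let $P=\{\beta\in Q:Z+\beta=Z\}$. For a coset $\xi\in Q/P$, put
\[
V^\xi=\sum_{\beta\in\xi}U(\fn_-)_{-\beta}\,U(\fh)v .
\]
Then $V=\sum_\xi V^\xi$ and $\fg_\alpha V^\xi\subset V^{\xi-\alpha}$.
For $w\in V^\xi$ we have $Z(w)\subset Z-\xi$. Distinct translates of $Z$
meet in dimension less than $\dim Z$, so the sum of the $V^\xi$ is direct
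by the previous paragraph. If $h\in\fh$ is killed by $P$, then the
operator which acts on $V^\xi$ as $h+\xi(h)$ commutes with $\fg$. It is
therefore a scalar, and $v$ is an eigenvector of $h$. So, to prove
Theorem~\ref{thm2}\eqref{t2b}, it is enough to show that $P=0$.

By \eqref{eqGamma}, the generalized Casimir operator is defined on $V$.
It commutes with $\fg$, see \cite[Theorem~2.6]{Ka}, and hence is a
scalar. On singular vectors it acts as the element
$\lambda\mapsto(\lambda+2\rho\,|\,\lambda)$ of $\CC[\fh^*]$, so this
function is constant on $Z$. Evaluating it at $\lambda+n\beta$, where
$\lambda\in Z$, $\beta\in P$ and $n\in\ZZ$, we get
\[
(\beta\,|\,\beta)=0\qquad\text{and}\qquad(\lambda+\rho\,|\,\beta)=0 .
\]
In finite type, the first equality gives $\beta=0$. In affine type, it
gives $\beta\in\ZZ\delta$, where $\delta$ is the minimal positive
imaginary root. If $\beta\neq0$, the second equality then says that the
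level is critical. This proves Theorem~\ref{thm2}\eqref{t2b}.

\subsection{Case of the critical level}\label{s2.4}

Let $A$ be affine, and let $M$ be the Verma module with highest weight
$-\rho$ and generator $v_0$. Its level is critical. By
\cite[Theorem~1]{KK}, the Shapovalov form of a Verma module $M(\lambda)$
is degenerate in weight $\lambda-\eta$ if and only if
$2(\lambda+\rho\,|\,\alpha)=n(\alpha\,|\,\alpha)$ for some positive root
$\alpha$ and some integer $n\geq1$ with $\eta-n\alpha\in Q_+$. For
$\lambda=-\rho$ this means that $\eta-\delta\in Q_+$. Hence $M$ has a
singular vector $uv_0$ with $u\in U(\fn_-)_{-\delta}$.

Put $\fg'=[\fg,\fg]$. As $\delta$ vanishes on $\fh\cap\fg'$, there is a
$\fg'$-endomorphism $\Phi$ of $M$ with $\Phi(v_0)=uv_0$. It lowers
weights by $\delta$, and it is injective because $U(\fn_-)$ is a domain.
So, for $w\neq0$, the vector $w-\Phi(w)$ has at least two nonzero weight
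components. Consequently, $M'=M/(1-\Phi)M$ is nonzero.

Let $V$ be a simple quotient of the nonzero cyclic module
$U(\fg)\otimes_{U(\fg')}M'$, and let $v\in V$ be the image of $v_0$. Then
$v$ is singular, so $V=\Gamma(V)$ is root-nil. Moreover, $uv=v$. In a
weight module, an element of nonzero weight cannot fix a nonzero vector.
This proves Theorem~\ref{thm2}\eqref{t2c}.

The last step of the proof of \cite[Theorem~1(ii)]{MZ1} removes unwanted
singular vectors from a Verma module by making one eigenvalue generic.
In the present situation that eigenvalue belongs to the degree
derivation, and the vector $uv_0$ is singular for all of its values.

\section{Two lemmas on root vectors}\label{s3}

\subsection{Positivity}\label{s3.1}

Let $x\mapsto x^\dagger$ be the antilinear anti-involution of $\fg$ which
swaps $e_i$ and $f_i$ and fixes the real form of $\fh$. It is the
negative of the compact involution from \cite[\S2.7]{Ka}. We extend it to
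$U(\fg)$. For a root vector $x\in\fn_+$, put $h_x=[x,x^\dagger]\in\fh$.

For a real square matrix $C=(c_{ij})$, let $\widetilde{\fg}'(C)$ be the
Lie algebra with generators $e_i,f_i,h_i$ and relations
\begin{equation}\label{eqChev}
\begin{gathered}{}
[h_i,h_j]=0,\qquad [e_i,f_j]=\delta_{ij}h_i,\\
{}[h_i,e_j]=c_{ij}e_j,\qquad [h_i,f_j]=-c_{ij}f_j .
\end{gathered}
\end{equation}
It is graded by the root lattice and carries an anti-involution $\dagger$
as above. The $h_i$ form a basis of its zero component, and its positive
part is free on the $e_i$, see \cite[\S\S1.2, 1.5]{Ka}.

\begin{lemma}\label{lempos}
Let $\alpha=\sum_ik_i\alpha_i$ be a positive root and
$0\neq x\in\fg_\alpha$. Then $h_x=\sum_ic_ih_i$, where all $c_i$ are real
and nonnegative, and $c_i>0$ whenever $k_i>0$.
\end{lemma}

For symmetrizable $A$ this is the positivity theorem of Kac and Peterson.
We reduce to that theorem by unfolding $A$ to a possibly infinite tree.
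Infinite unfoldings are used for a similar purpose in the theory of
cluster algebras, see \cite{HL}.

\begin{proof}
If $A$ is symmetric, then \cite[Theorems~2.2 and~11.7]{Ka} give
\begin{equation}\label{eqsym}
h_x=\|x\|^2\sum_ik_ih_i\qquad\text{with }\|x\|^2>0 .
\end{equation}

In general, take a tree $\mathcal{T}$ with vertices coloured by
$1,\dots,r$, in which each vertex of colour $j$ has exactly $-a_{ij}$
neighbours of colour $i$ for $i\neq j$, and none of colour $j$. Such a
tree is obtained from one vertex by repeatedly attaching the missing
neighbours, which is possible since $a_{ij}\neq0$ implies $a_{ji}\neq0$.
All colours occur, since $A$ is indecomposable.

Let $\mathfrak{t}$ be the union of the derived Kac-Moody algebras whose
Dynkin diagrams are the finite subtrees of $\mathcal{T}$. It has
generators $e_p,f_p,h_p$ indexed by the vertices $p$. Its roots
$\beta=\sum_p\beta_p\alpha_p$ have finite connected supports, and
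\eqref{eqsym} holds in $\mathfrak{t}$. Put
\[
\widehat{\mathfrak{t}}_0=\prod_p\CC h_p,\qquad
\widehat{\mathfrak{t}}_n=\prod_{\hgt\beta=n}\mathfrak{t}_\beta
\quad(n\neq0),\qquad
\widehat{\mathfrak{t}}=\bigoplus_{n\in\ZZ}\widehat{\mathfrak{t}}_n .
\]
Each factor of $\widehat{\mathfrak{t}}_n$ is supported on a connected set
of at most $\max(|n|,1)$ vertices. Two factors commute unless the union of
their supports is connected, and their bracket is supported in this
union. As $\mathcal{T}$ is locally finite, each coordinate of an iterated
bracket of elements of $\widehat{\mathfrak{t}}$ is a finite sum. So
$\widehat{\mathfrak{t}}$ is a Lie algebra, and $\dagger$ extends to it.

Let $E_i$, $F_i$, $H_i$ be the sums of the $e_p$, $f_p$, $h_p$,
respectively, over all $p$ of colour $i$. By the choice of $\mathcal{T}$,
these elements satisfy \eqref{eqChev} for the matrix $A$. We get a
homomorphism $\varphi:\widetilde{\fg}'(A)\to\widehat{\mathfrak{t}}$ which
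commutes with $\dagger$. Its kernel is $Q$-graded and has zero component
in degree $0$, since the $H_i$ are linearly independent. The image of
this kernel in $\fg$ is thus an ideal which meets $\fh$ trivially, and
so it is zero by the definition of $\fg(A)$.

Lift $x$ to an element $\widetilde{x}\in\widetilde{\fg}'(A)$ of degree
$\alpha$. By the above, $\varphi(\widetilde{x})=(z_\beta)_\beta$ is
nonzero. If $z_\beta\neq0$, then the sum of the $\beta_p$ over all $p$ of
colour $i$ equals $k_i$. Write
$[\widetilde{x},\widetilde{x}^\dagger]=\sum_ic_ih_i$ and apply $\varphi$.
For distinct $\beta,\beta'$ of equal height we have
$[z_\beta,z_{\beta'}^\dagger]=0$. Hence \eqref{eqsym} gives
\[
c_i=\sum_\beta\|z_\beta\|^2\beta_p\geq0
\qquad\text{for every vertex $p$ of colour $i$.}
\]
If $k_i>0$, choose $\beta$ with $z_\beta\neq0$ and then $p$ of colour $i$
with $\beta_p>0$. This shows that $c_i>0$.
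\end{proof}

\subsection{A free subalgebra}\label{s3.2}

Let $A$ be of indefinite type. We use two standard facts, see
\cite[Theorem~4.3 and Lemma~5.3]{Ka}. First, there is $\theta\in Q_+$
with all coefficients positive and $\theta(h_i)<0$ for all $i$, and the
same is true for the transpose of $A$. Second, every nonzero
$\beta\in Q_+$ with connected support and $\beta(h_i)\leq0$ for all $i$
is a root.

We fix such a $\theta$. After doubling it, we may assume that
$\theta(h_1)\leq-2$. Put $\theta'=\theta-\theta(h_1)\alpha_1$, the image
of $\theta$ under the first simple reflection. Then $\theta$ and
$\theta'$ are linearly independent roots. In the symmetrizable case, free
subalgebras like the following one are well known, see
\cite[Chapter~11]{Ka} and \cite{Ma}.

\begin{lemma}\label{lemfree}
\begin{enumerate}[$($a$)$]
\item\label{lf1} If $x\neq0$ is a root vector of a positive root other
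than $\alpha_1$, then $\theta(h_x)<0$ and $\theta'(h_x)<0$.
\item\label{lf2} Any nonzero $x_1\in\fg_\theta$ and $x_2\in\fg_{\theta'}$
freely generate a free Lie algebra. In particular, $\dim U(\fn_+)_n$
grows exponentially, and $\dim\fg_{k(\theta+\theta')}\to\infty$ as
$k\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lempos} gives $\theta(h_x)<0$. The automorphism
\[
\sigma=e^{\ad f_1}e^{-\ad e_1}e^{\ad f_1}
=e^{-\ad e_1}e^{\ad f_1}e^{-\ad e_1}
\]
of $\fg$ commutes with $\dagger$ and induces the first simple reflection.
Hence $\sigma(x)$ is a positive root vector and
$\theta'(h_x)=\theta(h_{\sigma(x)})<0$. This proves \eqref{lf1}.

Since $\theta'-\theta$ is neither zero nor a root,
$[x_1,x_2^\dagger]=[x_2,x_1^\dagger]=0$. So the elements $x_i$,
$x_i^\dagger$, $h_{x_i}$ satisfy \eqref{eqChev} for a $2\times2$ matrix
$C$, and all entries of $C$ are negative by \eqref{lf1}. This matrix is
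symmetrizable, and the associated form may be chosen so that
$(\gamma_i\,|\,\gamma_j)<0$ for all $i,j$, where $\gamma_1,\gamma_2$ are
the simple roots of $\fg(C)$.

By \cite[Proposition~9.11]{Ka}, the positive part of $\fg(C)$ is defined
by relations whose degrees $\gamma=k_1\gamma_1+k_2\gamma_2$ satisfy
$k_1+k_2\geq2$ and
$(\gamma\,|\,\gamma)=\sum_ik_i(\gamma_i\,|\,\gamma_i)$. There are no such
degrees, because
\[
(\gamma\,|\,\gamma)-\sum_ik_i(\gamma_i\,|\,\gamma_i)
=\sum_ik_i(k_i-1)(\gamma_i\,|\,\gamma_i)
+2k_1k_2(\gamma_1\,|\,\gamma_2)<0 .
\]
So $\fg(C)$ and $\widetilde{\fg}'(C)$ have the same positive part. By
\cite[Lemma~1.5]{Ka}, none of its nonzero elements commutes with both
$f_1$ and $f_2$.

The kernel of our homomorphism $\widetilde{\fg}'(C)\to\fg$ is graded,
since $\theta$ and $\theta'$ are linearly independent, and it contains
neither $e_1$ nor $e_2$. A nonzero homogeneous element of minimal
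positive height in this kernel would commute with $f_1$ and $f_2$. Hence
the homomorphism is injective on the positive part, which proves
\eqref{lf2}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{s4}

\subsection{Outline of the construction}\label{s4.1}

Theorem~\ref{thm2} gives \eqref{t1a}$\Rightarrow$\eqref{t1b}. Nonzero
weight components of a singular vector are singular, which gives
\eqref{t1b}$\Rightarrow$\eqref{t1c}. It remains to construct the module
$V$. Throughout this section, $A$ is of indefinite type.

We define $V$ by imposing countably many relations on a generator of
weight $\mu$. To see that they are consistent, we solve any finite number
of them in a sum of Verma modules by counting dimensions. Because of
exponential growth, a relation $x^nuv=0$ with large $n$ imposes
relatively few linear conditions. This idea goes back to Golod \cite{Go};
for nil modules over free algebras see \cite{BO}.

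The main difficulty is that a module obtained in this way may have only
highest weight modules as simple quotients. To prevent this we need
elements of $U(\fg)$ which fix all singular vectors and still impose few
linear conditions. We get them by truncating the extremal projectors of
subalgebras which grow only slightly more slowly than $\fg$.

Put $b_n=\dim U(\fn_+)_n$, so that $b_n=0$ for $n<0$, and let $\tau$ be
the radius of convergence of
\[
B(t)=\sum_{n\geq0}b_nt^n=\prod_{n\geq1}(1-t^n)^{-\dim\fg_n}.
\]
From $b_n\leq r^n$ and Lemma~\ref{lemfree} we get $0<\tau<1$. Since
$U(\fn_+)$ is generated in degree one, $b_{m+n}\leq b_mb_n$. By Fekete's
lemma, $b_n\geq\tau^{-n}$ for all $n\geq0$, and hence
\begin{equation}\label{eqdiv}
B(\tau)=\infty .
\end{equation}

\subsection{Subalgebras of almost critical growth}\label{s4.2}

We call a subalgebra $\fk\subset\fg$ {\em admissible} if
$\fk=\fk_-\oplus\fh\oplus\fk_+$, where $\fk_+\subset\fn_+$ and
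$\fk_-=\fk_+^\dagger$. For such $\fk$, put
\[
K_\fk(t)=\sum_{n\geq0}\dim U(\fk_+)_n\,t^n .
\]

\begin{lemma}\label{lemsub}
For each $N\geq1$ there is an admissible subalgebra $\fk$ with
$\tau^{-N}\leq K_\fk(\tau)<\infty$.
\end{lemma}

\begin{proof}
We imitate the choice of simple root vectors in \cite{Bo}, but start in
height $N$. Put $X_n=0$ for $1\leq n<N$, and define recursively
\[
X_n=\{x\in\fg_n:[X_j^\dagger,x]=0\text{ for all }1\leq j<n\},
\qquad n\geq N .
\]
These spaces are $\fh$-stable. Let $x_1,x_2,\dots$ be a finite or
infinite basis of $\bigoplus_nX_n$ consisting of root vectors. Then
$[x_a^\dagger,x_b]\in\fh$ for all $a,b$. Indeed, this bracket lies in
$\fg_0$ if $x_a$ and $x_b$ have equal heights, and is zero otherwise.

Let $\fk_+^j$ be the subalgebra generated by $x_1,\dots,x_j$. Induction
on the length of a bracket gives
$[x_a^\dagger,\fk^j_+]\subset\fk^j_++\fh$ for $a\leq j$. It follows that
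$\fk^j=(\fk_+^j)^\dagger\oplus\fh\oplus\fk_+^j$ is stable under the
adjoint action of $\fh$ and of all $x_a,x_a^\dagger$ with $a\leq j$. So
it is the subalgebra generated by these elements, and it is admissible.
The union $\fk^\infty$ of all $\fk^j$ is admissible too. Write
$K_j=K_{\fk^j}$, also for $j=\infty$.

We claim that $K_\infty(\tau)=\infty$. Put $Y_n=\fg_n$ for $1\leq n<N$
and $Y_n=X_n$ for $n\geq N$, and choose linear projections
$\pi_n:\fg_n\to Y_n$. If $x\in\fg_n\setminus Y_n$, then $[y,x]\neq0$ for
some $y\in X_j^\dagger$ with $j<n$. By induction on $n$, every nonzero
$x\in\fg_n$ is therefore sent to a nonzero element of some $Y_{n-j}$ by
the adjoint action of an element of $U(\fk^\infty_-)_{-j}$, where
$0\leq j<n$. In other words, the linear map
\[
\fg_n\to\bigoplus_{j=0}^{n-1}
\mathrm{Hom}_\CC\big(U(\fk_-^\infty)_{-j},Y_{n-j}\big),\qquad
x\mapsto\big(u\mapsto\pi_{n-j}(u\cdot x)\big)_j,
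\]
is injective. As $X_n\subset U(\fk_+^\infty)_n$, we obtain
\[
\sum_{n\geq1}\dim\fg_n\,\tau^n\leq K_\infty(\tau)
\Big(\sum_{1\leq n<N}\dim\fg_n\,\tau^n+K_\infty(\tau)\Big).
\]
If the right hand side were finite, then, since $\tau<1$, the product
defining $B(\tau)$ would converge. This contradicts \eqref{eqdiv} and
proves the claim.

Put $\kappa_j=1/K_j(\tau)\in[0,1]$. Then $\kappa_0=1$, and
$\inf_j\kappa_j=0$ by the claim and monotone convergence. Let $j\geq1$ be
minimal with $\kappa_j\leq\tau^N$. The algebra $U(\fk_+^j)$ is spanned by
products $u_0x_ju_1x_j\cdots x_ju_m$ with all $u_i\in U(\fk_+^{j-1})$, and
the height of $x_j$ is at least $N$. Since $\kappa_{j-1}>\tau^N$, we get
\[
K_j(\tau)\leq\sum_{m\geq0}K_{j-1}(\tau)^{m+1}\tau^{Nm}
=\frac{1}{\kappa_{j-1}-\tau^N}<\infty .
\]
So $\fk=\fk^j$ has the required property.
\end{proof}

\subsection{Extremal projectors}\label{s4.3}

Let $\fk$ be admissible. For $\eta\in Q_+$ and $\lambda\in\fh^*$ we have
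the Shapovalov pairing
\[
S^\eta_\lambda:U(\fk_+)_\eta\times U(\fk_-)_{-\eta}\to\CC .
\]
It is determined by $zyw=S_\lambda^\eta(z,y)w$ for any vector $w$ of
weight $\lambda$ in any $\fk$-module such that $\fk_+w=0$. It depends
polynomially on $\lambda$.

\begin{lemma}\label{lemshap}
For each $\eta$, the polynomial $\lambda\mapsto\det S_\lambda^\eta$ is
nonzero.
\end{lemma}

\begin{proof}
Given Lemma~\ref{lempos}, this is the usual computation of the leading
term, as in \cite{KK}. By that lemma,
$(x,x')\mapsto\rho([x,(x')^\dagger])$ is a positive definite Hermitian
form on each root space of $\fk_+$. Choose orthonormal bases in these
spaces and order their union. Let $z$ and $z'$ be PBW monomials of weight
$\eta$ and of lengths $p$ and $q$.

Compute $S^\eta_{s\rho}(z,(z')^\dagger)$ by moving the factors of $z$ to
the right. Each factor $s$ comes from an iterated bracket which lies in
$\fh$, and such a bracket uses up at least one factor of $z$ and one of
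$(z')^\dagger$. So the result is a polynomial in $s$ of degree at most
$\min(p,q)$. If $p=q$, then the coefficient of $s^p$ comes from matching
the factors in pairs. By orthonormality, it is zero for $z\neq z'$ and a
positive integer for $z=z'$.

Now divide the row and the column of each monomial of length $p$ by
$s^{p/2}$. As $s\to+\infty$, the resulting matrix tends to an invertible
diagonal matrix.
\end{proof}

We call $\mu\in\fh^*$ {\em generic for} $\fk$ if $S^\eta_\lambda$ is
nondegenerate for all $\eta\in Q_+$ and all $\lambda\in\mu+Q$. By
Lemma~\ref{lemshap}, this excludes only a countable union of
hypersurfaces. The next lemma is a version, in one fixed weight, of the
extremal projector of Asherova, Smirnov and Tolstoy \cite{AST}, see also
\cite{Zh}.

\begin{lemma}\label{lemproj}
Let $\mu$ be generic for $\fk$ and $\nu\in\mu+Q$. There are elements
$p_\eta\in U(\fk_-)_{-\eta}U(\fk_+)_\eta$, $\eta\in Q_+$, with $p_0=1$
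and the following property. If $W$ is a weight $\fk$-module with weights
in $\mu+Q$ and $\dim U(\fk_+)w<\infty$ for all $w\in W$, then the
operator $p=\sum_\eta p_\eta$ annihilates $(\fk_-W)_\nu$.
\end{lemma}

\begin{proof}
For $\eta\neq0$, consider the Verma $\fk$-module with highest weight
$\nu+\eta$. Since $S^\eta_{\nu+\eta}$ is nondegenerate, every linear
operator on its weight space of weight $\nu$ is given by an element of
$U(\fk_-)_{-\eta}U(\fk_+)_\eta$. Also, $U(\fk_+)_{\eta'}$ kills this
weight space unless $\eta-\eta'\in Q_+$. So we can choose the $p_\eta$,
by induction on $\hgt\eta$, such that $p$ kills all these weight spaces.
By the universal property of Verma modules, $p$ then kills all vectors of
weight $\nu$ in $W$ of the form
\begin{equation}\label{eqspan}
yw_0,\qquad\text{where }y\in U(\fk_-)_{-\eta}
\text{ and $w_0$ is a weight vector with }\fk_+w_0=0,
\end{equation}
provided that $\eta\neq0$.

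It remains to show that $W$ is spanned by the vectors \eqref{eqspan} with
arbitrary $\eta\in Q_+$, for then $\fk_-W$ is spanned by those with
$\eta\neq0$. Let $w\in W_\lambda$ and consider the finite set
$\Sigma(w)=\{\eta:U(\fk_+)_\eta w\neq0\}$. If $\Sigma(w)\subset\{0\}$,
then $\fk_+w=0$. Otherwise, take $\eta\in\Sigma(w)$ of maximal height.
Let $\{z_a\}$ and $\{y_a\}$ be bases of $U(\fk_+)_\eta$ and
$U(\fk_-)_{-\eta}$ which are dual with respect to
$S^\eta_{\lambda+\eta}$. All vectors $z_aw$ are killed by $\fk_+$. Put
\[
w'=w-\sum_ay_az_aw .
\]
Then $z_aw'=0$ for all $a$. If $\eta'\neq\eta$ and
$\hgt\eta'\geq\hgt\eta$, then $U(\fk_+)_{\eta'}$ kills $w-w'$. So, in
heights at least $\hgt\eta$, the set $\Sigma(w')$ coincides with
$\Sigma(w)\setminus\{\eta\}$. We conclude by induction on the maximal
height in $\Sigma(w)$ and on the number of elements of this height.
\end{proof}

\subsection{Counting relations}\label{s4.4}

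For each $N\geq1$, fix a subalgebra $\fk(N)$ given by Lemma~\ref{lemsub}.
From now on, $\mu$ is any weight which is generic for all $\fk(N)$. This
condition excludes a countable union of hypersurfaces.

For $n\geq0$, consider the following sum of Verma $\fg$-modules:
\[
E^n=\bigoplus_{\beta\in Q_+,\ \hgt\beta=n}M(\mu+\beta).
\]
Let $\gamma\in Q$ and $d=\hgt\gamma$. The weight space $E^n_{\mu+\gamma}$
is identified with the subspace $\bigoplus_\beta U(\fn_-)_{\gamma-\beta}$
of $U(\fn_-)_{d-n}$. Hence
\begin{equation}\label{eqdim}
\dim E^n_\mu=b_n\qquad\text{and}\qquad\dim E^n_{\mu+\gamma}\leq b_{n-d}.
\end{equation}
For a finite set $R\subset U(\fg)$, let $c_n(R)$ be the codimension of
$\{w\in E^n_\mu:Rw=0\}$ in $E^n_\mu$, and define the {\em size} of $R$ by
\[
\|R\|=\limsup_{t\uparrow\tau}\ \frac{1}{B(t)}\sum_{n\geq0}c_n(R)\,t^n .
\]
We write $\|u\|$ for $\|\{u\}\|$, and similarly for $c_n$.

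\begin{lemma}\label{lemsize}
\begin{enumerate}[$($a$)$]
\item\label{ls1} We have $\|R\cup R'\|\leq\|R\|+\|R'\|$.
\item\label{ls2} If $u\in U(\fg)_\gamma$, then
$\|u\|\leq\tau^{\hgt\gamma}$.
\item\label{ls3} If $\|R\|<1$, then $R$ and the elements $h-\mu(h)$,
$h\in\fh$, generate a proper left ideal of $U(\fg)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim \eqref{ls1} holds because codimension is subadditive under
intersections. Claim \eqref{ls2} follows from \eqref{eqdim}. If
$\|R\|<1$, then $c_n(R)<b_n$ for some $n$. So the left ideal in
\eqref{ls3} annihilates a nonzero vector of $E^n_\mu$.
\end{proof}

The following statement is the key step.

\begin{proposition}\label{propkey}
For any $\gamma\in Q_+$, $z\in U(\fn_+)_\gamma$ and $\varepsilon>0$, there
is $m\in1+U(\fg)\fn_+$ such that $\|mz\|<\varepsilon$.
\end{proposition}

\begin{proof}
Choose $N$ with $\tau^N<\varepsilon/2$. Put $\fk=\fk(N)$ and write
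$K_\fk(t)=\sum_jk_jt^j$. Then $1/K_\fk(\tau)<\varepsilon/2$. Since
$K_\fk(\tau)$ is finite, there is $D\geq0$ with
$\sum_{j>D}k_j\tau^j<\varepsilon/2$. Take the elements $p_\eta$ from
Lemma~\ref{lemproj} for $\nu=\mu+\gamma$, and put
\[
m=\sum_{\hgt\eta\leq D}p_\eta\in1+U(\fg)\fn_+ .
\]
Let $d=\hgt\gamma$. The number $c_n(mz)$ is at most the rank of $m$ on
$E^n_\nu$. We estimate the ranks of $p$ and of $p-m$ on this space.

By the PBW theorem, $U(\fn_-)$ is a free graded left $U(\fk_-)$-module.
So, if $q_j$ is the dimension of the component of degree $-j$ in
$U(\fn_-)/\fk_-U(\fn_-)$, then $\sum_jq_jt^j=B(t)/K_\fk(t)$. By
Lemma~\ref{lemproj}, the rank of $p$ on $E^n_\nu$ is at most
\[
\dim(E^n/\fk_-E^n)_\nu\leq q_{n-d}.
\]

The operator $p-m$ kills every vector of $E^n_\nu$ which is annihilated
by all $U(\fk_+)_j$ with $j>D$. The space $U(\fk_+)_j$ has a basis of
$k_j$ weight elements, and each of them has rank at most $b_{n-d-j}$ on
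$E^n_\nu$ by \eqref{eqdim}. So the rank of $p-m$ is at most
$\sum_{j>D}k_jb_{n-d-j}$.

Altogether, for $0<t<\tau$ we have
\[
\frac{1}{B(t)}\sum_nc_n(mz)\,t^n\leq
t^d\Big(\frac{1}{K_\fk(t)}+\sum_{j>D}k_jt^j\Big).
\]
Here $t^d\leq1$. Letting $t\uparrow\tau$, we get $\|mz\|<\varepsilon$.
\end{proof}

\subsection{End of the proof}\label{s4.5}

Fix bases $\mathcal{U}$ of $U(\fg)$ and $\mathcal{Z}$ of $U(\fn_+)$
consisting of weight elements. Both are countable. We use two families of
relations.

Let $l\geq1$, and let $u\in\mathcal{U}$ have degree $d\in\ZZ$. Choose a
basis $x_1,\dots,x_q$ of $\fg_1\oplus\dots\oplus\fg_l$ consisting of root
vectors. Denote by $R(l,u,n)$ the set of coefficients of
\[
(s_1x_1+\dots+s_qx_q)^n\,u,
\]
viewed as a polynomial in commuting variables $s_1,\dots,s_q$. This set
consists of at most $(n+1)^q$ weight elements, each of degree at least
$n+d$. By Lemma~\ref{lemsize},
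\[
\|R(l,u,n)\|\leq(n+1)^q\,\tau^{n+d},
\]
which tends to zero as $n\to\infty$ because $\tau<1$.

By this estimate and Proposition~\ref{propkey}, we can choose a number
$n(l,u)$ for each pair $(l,u)$, and an element $m_z\in1+U(\fg)\fn_+$ for
each $z\in\mathcal{Z}$, such that
\[
\sum_{l,u}\|R(l,u,n(l,u))\|+\sum_{z\in\mathcal{Z}}\|m_zz\|<1 .
\]
Let $J$ be the left ideal generated by all $R(l,u,n(l,u))$, all $m_zz$,
and all $h-\mu(h)$ with $h\in\fh$. An expression of $1$ as an element of
$J$ would involve finitely many generators, which is impossible by
Lemma~\ref{lemsize}\eqref{ls1} and~\eqref{ls3}. So $J$ lies in a maximal
left ideal $J'$. Put $V=U(\fg)/J'$ and $v=1+J'$.

The module $V$ is simple and is generated by the vector $v\neq0$ of
weight $\mu$, so it is a weight module. Any $x\in\fn_+$ lies in
$\fg_1\oplus\dots\oplus\fg_l$ for some $l$, and then $x^{n(l,u)}uv=0$ for
all $u\in\mathcal{U}$. As the vectors $uv$ span $V$, the element $x$ acts
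locally nilpotently.

Suppose that $V$ has a singular vector. Then $V=\Gamma(V)$ by simplicity.
Hence there is $z\in\mathcal{Z}$ of maximal degree with $zv\neq0$. For
this $z$ we have $\fn_+zv=0$, and therefore $m_zzv=zv\neq0$. This
contradicts $m_zz\in J$, and Theorem~\ref{thm1} is proved.

\section{Proof of Theorem~\ref{thm3}}\label{s5}

In this section, $V$ is a root-nil weight module with finite dimensional
weight spaces. We will show that $V=\Gamma(V)$.

\subsection{Injectivity of lowering operators}\label{s5.1}

\begin{lemma}\label{leminj}
Let $\alpha$ be a positive root, $x\in\fg_\alpha$ and $\nu\in\fh^*$. If
the numbers $\alpha(h_x)$ and $\re\nu(h_x)$ are both positive or both
negative, then $x^\dagger$ is injective on $V_\nu$.
\end{lemma}

\begin{proof}
Let $w\in V_\nu$ and $x^\dagger w=0$. For $n\geq1$ we have
\[
x^\dagger x^nw=-n\Big(\nu(h_x)+\frac{n-1}{2}\,\alpha(h_x)\Big)x^{n-1}w,
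\]
and the scalar on the right is nonzero. Since $x^nw=0$ for large $n$,
descending induction gives $w=0$.
\end{proof}

\subsection{Case of indefinite type}\label{s5.2}

\begin{lemma}\label{lemcone}
Let $A$ be of indefinite type. For any $\mu\in\fh^*$ there is
$\gamma\in Q_+$ such that $V_\nu=0$ for all $\nu\in\mu+\gamma+Q_+$.
\end{lemma}

\begin{proof}
Let $\theta$ and $\theta'$ be as in Subsection~\ref{s3.2}. Choose
$n\geq1$ such that $\mu_\pm=\mu\pm n\theta$ satisfy
\[
\re\mu_+(h_i)<0<\re\mu_-(h_i)\qquad\text{for all }i .
\]
For $m\geq0$, put $C_m=\mu_++m\theta+Q_+\subset C_0$. We call $\nu$
{\em antidominant} if $\re\nu(h_i)\leq0$ for all $i$.

First, for each $\nu\in C_m$ there is an antidominant $\nu'\in C_m$ with
$\dim V_{\nu'}\geq\dim V_\nu$. Indeed, suppose that $\re\nu(h_i)>0$. Then
$\alpha_i$ has a positive coefficient in $\nu-\mu_+-m\theta$, so
$\nu-\alpha_i\in C_m$. Also, $f_i$ is injective on $V_\nu$ by
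Lemma~\ref{leminj}. We replace $\nu$ by $\nu-\alpha_i$ and repeat. The
process stops because the height of $\nu-\mu_+-m\theta$ decreases.

Next, let $\nu\in C_0$ be antidominant. As the transpose of $A$ is
indefinite, some linear combination $h$ of the $h_i$ with positive
coefficients satisfies $\alpha_j(h)<0$ for all $j$. Then $\re\nu(h)<0$,
so $\re\nu(h_i)<0$ for at least one $i$. By Lemma~\ref{lempos}, if
$\beta$ is a root with all coefficients positive, then
\begin{equation}\label{eqneg}
\re\nu(h_x)<0\qquad\text{for all }0\neq x\in\fg_\beta .
\end{equation}

Take $\beta=\nu-\mu_-\in2n\theta+Q_+$. All its coefficients are positive
and $\beta(h_i)<0$ for all $i$. So $\beta$ is a root, and $\beta(h_x)<0$
for $0\neq x\in\fg_\beta$. By \eqref{eqneg} and Lemma~\ref{leminj}, the
space $V_\nu$ embeds into $V_{\mu_-}$. Together with the first step, this
gives
\begin{equation}\label{eqbound}
\dim V_\nu\leq\dim V_{\mu_-}\qquad\text{for all }\nu\in C_0 .
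\end{equation}

Finally, use Lemma~\ref{lemfree}\eqref{lf2} to choose
$\beta=k(\theta+\theta')$ with $\dim\fg_\beta>\dim V_{\mu_-}$, and choose
$m$ with $m\theta-\beta\in Q_+$. Suppose that $0\neq w\in V_\nu$ for some
$\nu\in C_m$. By the first step, we may assume that $\nu$ is
antidominant. By Lemma~\ref{lemfree}\eqref{lf1}, formula \eqref{eqneg}
and Lemma~\ref{leminj}, no nonzero element of $\fg_{-\beta}$ kills $w$.
Hence $\dim V_{\nu-\beta}\geq\dim\fg_\beta$. As $\nu-\beta\in C_0$, this
contradicts \eqref{eqbound}. So we can take $\gamma=(n+m)\theta$.
\end{proof}

\subsection{Reduction to a subdiagram}\label{s5.3}

Suppose that some weight vector $v$ does not belong to $\Gamma(V)$. By
K\"onig's lemma, there is an infinite sequence $i_1,i_2,\dots$ such that
\begin{equation}\label{eqpath}
e_{i_n}\cdots e_{i_2}e_{i_1}v\neq0\qquad\text{for all }n .
\end{equation}
Replacing $v$ by one of these vectors, we may assume that each index
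which occurs in the sequence occurs infinitely often. Let $I$ be a
connected component of the subdiagram formed by these indices. The $e_i$
with $i\in I$ commute with all other factors in \eqref{eqpath}. So
\eqref{eqpath} remains true after deleting all indices outside $I$ from
the sequence.

Let $A_I$ be the corresponding submatrix of $A$. The subalgebra generated
by $\fh$ and all $e_i,f_i$ with $i\in I$ is the direct sum of $\fg(A_I)$
and a subspace $\mathfrak{z}\subset\fh$ which commutes with $\fg(A_I)$.
The $\mathfrak{z}$-eigenspace of $V$ containing $v$ is a root-nil
$\fg(A_I)$-module with finite dimensional weight spaces. If $A_I$ is of
finite or affine type, then \eqref{eqpath} contradicts \eqref{eqGamma}.
If $A_I$ is of indefinite type, then \eqref{eqpath} contradicts
Lemma~\ref{lemcone}, because every $i\in I$ occurs infinitely often. Thus
$V=\Gamma(V)$, and Theorem~\ref{thm3} follows.

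\section{Further examples and a question}\label{s6}

\subsection{Sharpness of Theorem~\ref{thm2}}\label{s6.1}

None of the root vectors in the hypothesis of Theorem~\ref{thm2} can be
omitted. For the imaginary one, this is shown by the quotient of
$[\fg,\fg]$ by its center, as observed in \cite{MZ1}.

For $e_i$, let $\psi$ be the character of $\fn_+$ which sends $e_i$ to
$1$ and vanishes on all other root spaces. The induced module
$U(\fg)\otimes_{U(\fn_+)}\CC_\psi$ has a PBW filtration whose associated
graded $\fn_+$-module is $S(\fg/\fn_+)\otimes\CC_\psi$. Hence all
positive root vectors outside $\fg_{\alpha_i}$ act on it locally
nilpotently. Any simple quotient $V$ of this module has a nonzero vector
fixed by $e_i$. So $\Gamma(V)\neq V$, and $V$ has no singular vectors.

\subsection{The Heisenberg-Virasoro algebra}\label{s6.2}

The phenomenon of Subsection~\ref{s2.4} also affects the
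Heisenberg-Virasoro case of \cite[Theorem~1(ii)]{MZ1}. In the notation of
that paper, let $\mathfrak{a}$ be the subalgebra spanned by $\fn_+$, the
element $z_{-1}$, and the central elements $z_0,c_1,c_2,c_3$. All brackets
in $\mathfrak{a}$ have nonnegative degree. So $\mathfrak{a}$ has a
character which sends $z_{-1}$ to $1$ and kills $\fn_+$ and the center.
Any simple quotient of the induced module is generated by a singular
vector $v$ with $z_{-1}v=v$. It is therefore root-nil, but it is not a
weight module.

\subsection{Integrable modules}\label{s6.3}

By Theorem~\ref{thm3}, each module constructed in Section~\ref{s4} has an
infinite dimensional weight space. The construction needs generic
weights, and so it says nothing about integrable modules. We leave open
whether, in indefinite type, every simple integrable root-nil module is a
highest weight module.

\end{document}
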